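\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A short proof of Kannan's theorem on the cohomology of line bundles on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kannan's theorem on the least and the topmost degrees in which a non-dominant line bundle on a Kac-Moody Schubert variety has cohomology. The non-vanishing and surjectivity statements come from a single fact: one weight of the total cohomology lies above all the others, and it occurs only once.
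\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of the main theorem of Kannan's paper \cite{K}, which is Theorem 5.8 there.

We fix the following notation. Let $G$ be a symmetrizable Kac-Moody group over $\bc$, with maximal torus $T$, Borel subgroup $B=TU$, Weyl group $W$ and set of simple roots $S$. Signs are chosen so that the roots of $B$ are negative. Let $(~,~)$ be the standard invariant form, and put $\pr{\mu}{\beta}=2(\mu,\beta)/(\beta,\beta)$ for a real root $\beta$. A weight $\mu$, that is, a character of $T$, is \emph{regular} if none of these numbers is zero. We write $\mu\le\nu$ if $\nu-\mu$ is a non-negative combination of simple roots. Choose a weight $\rho$ with $\pr{\rho}{\gamma}=1$ for all $\gamma\in S$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. On $W$ we have the length $l$ and the Bruhat order $\le$, and $w_0$ is the longest element when $W$ is finite. Let $R^+(w)$ be the set of positive roots which $w$ makes negative.

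Let $X(w)\subset G/B$ be the Schubert variety of $w$, and $D$ its reduced boundary divisor. A finite dimensional $B$-module $E$ defines a vector bundle on $X(w)$. We denote its cohomology modules by $H^i(w,E)$ and their direct sum by $H^*(w,E)$. For $E=\bc_\lambda$ the bundle is called $\cL_\lambda$, and we write $H^i(w,\lambda)$. Similarly, $H^i(w,\lambda-D)$ means $H^i(X(w),\cL_\lambda(-D))$.

For finite dimensional $G$ and non-dominant $\lambda$, these modules were studied by Joseph \cite{Jo} and by Balaji, Kannan and Subrahmanyam \cite{BKS}. The Kac-Moody case was taken up in \cite{K}. Later Pasquier \cite{P} obtained other vanishing ranges, which depend on a reduced expression, from the toric degeneration of Grossberg and Karshon.

Kannan's theorem involves the following sets, attached to $w,\phi\in W$:
\[
W^+(w,\phi)=\{v\le w: R^+(v)\subset R^+(\phi)\},\qquad
W^-(w,\phi)=\{v\le w: R^+(v)\cap R^+(\phi)=\emptyset\}.
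\]
They have greatest elements $\tau^\pm(w,\phi)$ for the Bruhat order (Corollary \ref{rel} below), whose lengths we denote by $l^\pm(w,\phi)$. Put $M=\max\{\pr{\phi(\alpha)}{\gamma}:\alpha,\gamma\in S\}$.

\begin{mainthm}
Let $w,\phi\in W$ and let $\lambda$ be a weight. Write $\tau^+=\tau^+(w,\phi)$ and $l^\pm=l^\pm(w,\phi)$.
\begin{enumerate}
\item Suppose that $\phi\cdot\lambda$ is dominant. Then restriction maps $H^{l^+}(w,\lambda)$ onto $H^{l^+}(\tau^+,\lambda)$. The module $H^{l^+}(w,\lambda)$ is non-zero, and its highest weight is $\tau^+\cdot\lambda$.
\item Suppose that $G$ is finite dimensional and $\pr{\phi\cdot\lambda}{\gamma}>l(w_0\phi)M$ for all $\gamma\in S$. Then $H^i(w,\lambda)=0$ for $i>l^+$.
\item Suppose that $\pr{\phi\cdot\lambda}{\gamma}>l(\phi)M$ for all $\gamma\in S$. Then $H^i(w,\lambda)=0$ for $i<l(w)-l^-$.
\item Suppose that $\pr{\phi(\lambda)}{\gamma}\ge1$ for all $\gamma\in S$. Then $H^{l(w)-l^-}(w,\lambda-D)\ne0$.
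\end{enumerate}
\end{mainthm}

This is the statement of \cite{K} with one sign corrected. The hypothesis of (4) is printed there as $\pr{\phi(\lambda)}{\gamma}\ge-1$, and in that form (4) is false: for $G=SL_2$, $w=w_0$ and $\lambda=0$, the sheaf $\cL_\lambda(-D)=\mathcal O_{\mathbb P^1}(-1)$ has no cohomology. The same example rules out the bound $0$. The bound $1$ covers all weights far from the walls of the $\phi$-chamber.

The longest part of the original proof is that of (1). It descends from the Borel-Weil-Bott theorem of Kumar and Mathieu, and at each step decomposes cohomology modules into indecomposable modules for a Borel subgroup of rank one. A separate induction gives (4). We replace both arguments by Proposition \ref{top}, which concerns an arbitrary weight, inside the Tits cone or not, and all degrees at once. The Borel-Weil-Bott theorem is then needed only for $\mathbb P^1$, and no decomposition of modules is needed.

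Several ideas are kept from \cite{K}: the upper bound for the weights, the two uses of Serre duality, and the induction with Demazure's exact sequences which gives (2) and (3). No result of \cite{K} is assumed. That induction needs some care, because $M$ depends on $\phi$ and can grow from one step to the next. (In type $A_2$ it is $1$ for $w_0$ and $2$ for the elements of length two.) We therefore use a hypothesis which is inherited at each step, and compare it with $M$ at the end.

The paper is arranged as follows. Section 2 recalls the standard geometric facts. Section 3 contains two combinatorial lemmas. In Section 4 we prove non-vanishing and surjectivity. In Section 5 we prove the vanishing statements and deduce the Theorem.

\section{Preliminaries}

A reduced expression of $w$ defines a Bott-Samelson variety $Z(w)$, which is smooth and projective, and a $B$-equivariant birational morphism $\theta:Z(w)\to X(w)$. The group $U$ has a dense orbit in $Z(w)$, whose complement is a divisor $\partial Z$. We use the following facts \cite[Proposition 8.1.2 and Theorem 8.2.2]{Ku}.
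\begin{itemize}
\item We have $\theta_*\mathcal O_{Z(w)}=\mathcal O_{X(w)}$ and $R^q\theta_*\mathcal O_{Z(w)}=0$ for $q>0$. Thus $H^i(w,E)$ may be computed on $Z(w)$.
\item The variety $X(w)$ is normal and Cohen-Macaulay, and $\omega_{Z(w)}\simeq(\theta^*\cL_{-\rho})(-\partial Z)$.
\end{itemize}
Since $\theta$ is an isomorphism outside a subset of $X(w)$ of codimension at least two, the dualizing sheaf of $X(w)$ is $\cL_{-\rho}(-D)$. Serre duality therefore gives an isomorphism of vector spaces
\begin{equation}\label{serre}
H^{l(w)-i}(w,\lambda-D)\simeq H^i(w,-\lambda-\rho)^*.
\end{equation}

\subsection*{The rank one modules of Demazure}

Let $\alpha\in S$, with reflection $s$ and minimal parabolic subgroup $P_\alpha$. For $\pr{\lambda}{\alpha}\ge-1$ put $V_\lambda=H^0(P_\alpha/B,\cL_\lambda)$. Its weights are $\lambda-k\alpha$ for $0\le k\le\pr{\lambda}{\alpha}$, each occurring once. By \cite{D}, we have $V_\lambda\simeq H^1(P_\alpha/B,\cL_{s\cdot\lambda})$, and for $\pr{\lambda}{\alpha}\ge1$ there is a filtration by $B$-submodules
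\begin{equation}\label{filt}
\bc_{s(\lambda)}\subset K\subset V_\lambda,\qquad
K/\bc_{s(\lambda)}\simeq V_{\lambda-\alpha},\qquad V_\lambda/K\simeq\bc_\lambda .
\end{equation}
If $us>u$, the Leray spectral sequence of the $\mathbb P^1$-bundle $Z(us)\to Z(u)$ gives isomorphisms of $B$-modules
\begin{equation}\label{step}
H^i(us,\lambda)\simeq H^i(u,V_\lambda)\simeq H^{i+1}(us,s\cdot\lambda)
\qquad\text{for }\pr{\lambda}{\alpha}\ge-1 .
\end{equation}
They commute with restriction from $u$ to any $v\le u$ with $vs>v$, as one sees by taking a reduced subword for $v$. Under the first isomorphism, restriction from $X(us)$ to $X(u)$ is the map induced by the evaluation $V_\lambda\to\bc_\lambda$.

\section{Combinatorial lemmas}

For $w\in W$ and any weight $\mu$, put
\[
W(w,\mu)=\{v\le w:\ (\mu,\beta)<0\text{ for all }\beta\in R^+(v)\}.
\]
The next lemma combines what we need of \cite[Lemmas 5.1--5.6]{K}. Its recursion is the familiar action of the $0$-Hecke monoid; compare \cite{He} and \cite[Lemma 3.1]{GG}.

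\begin{lemma}\label{greedy}
The set $W(w,\mu)$ has a greatest element $\tau=\tau(w,\mu)$, and $v(\mu)\le\tau(\mu)$ for every $v\le w$. If $w=us>u$, where $s$ is the reflection in $\alpha\in S$, then
\[
\tau=\tau(u,\mu)\quad\text{if }(\mu,\alpha)\ge0,\qquad\quad
\tau=\tau(u,s\mu)s>\tau(u,s\mu)\quad\text{if }(\mu,\alpha)<0.
\]
\end{lemma}

\begin{proof}
We use induction on $l(w)$, the case $w=1$ being clear. Let $\mu'$ be the larger of $\mu$ and $s\mu$, put $\tau'=\tau(u,\mu')$, and define $\tau$ by the displayed formulas. Then $\tau(\mu)=\tau'(\mu')$. Write $\bar v=\min\{v,vs\}$. By the lifting property of the Bruhat order, $v\le w$ if and only if $\bar v\le u$.

Let $v\le w$. The weight $v(\mu)$ is either $\bar v(\mu')$ or $\bar v(\mu')-\pr{\mu'}{\alpha}\bar v(\alpha)$. As $\bar v(\alpha)>0$, we get $v(\mu)\le\bar v(\mu')\le\tau'(\mu')=\tau(\mu)$.

It remains to show that $\tau$ is the greatest element of $W(w,\mu)$. If $(\mu,\alpha)\ge0$, every $v\in W(w,\mu)$ has $v=\bar v$, so that $W(w,\mu)=W(u,\mu)$. Suppose that $(\mu,\alpha)<0$. Then $\alpha\notin R^+(\tau')$. Hence $\tau=\tau's>\tau'$ and $R^+(\tau)=\{\alpha\}\cup sR^+(\tau')$, which shows that $\tau\in W(w,\mu)$. Now take $v\in W(w,\mu)$ and $\beta\in R^+(\bar v)$, and write $s\beta=\beta-k\alpha$. If $v=\bar vs$, or if $v=\bar v$ and $k\ge0$, then $s\beta\in R^+(v)$. If $v=\bar v$ and $k<0$, then $(\mu,s\beta)<(\mu,\beta)$. In every case $(\mu',\beta)=(\mu,s\beta)<0$. Thus $\bar v\in W(u,\mu')$, so $\bar v\le\tau'$ and $v\le\tau$.
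\end{proof}

\begin{corollary}\label{rel}
\begin{enumerate}
\item The elements $\tau^\pm(w,\phi)$ exist. They equal $\tau(w,\pm\mu)$ for any $\mu$ such that $\phi(\mu)$ is regular dominant.
\item Let $y\in W$ and let $s$ be a simple reflection with $ys<y$. Then $l^-(v,ys)\le l^-(w,y)+1$ for $v\in\{w,ws\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $W^\pm(w,\phi)=W(w,\pm\mu)$. For (2), put $\mu=-y^{-1}(\rho)$ and $u=\min\{w,ws\}$. Since $\mu$ is positive on the simple root of $s$, the lemma gives $\tau^-(w,y)=\tau(u,\mu)$ and $\tau^-(v,ys)\le\tau(us,s\mu)=\tau(u,\mu)s$.
\end{proof}

The second lemma serves only to recover the explicit constants in parts (2) and (3) of the Theorem. Let $y=s_n\cdots s_1$ be a reduced expression, where $s_j$ is the reflection in $\alpha_j\in S$. Put $\beta_j=s_1\cdots s_{j-1}(\alpha_j)$, so that $R^+(y)=\{\beta_1,\dots,\beta_n\}$. Let $\Sigma_j$ be the set of sums of subsets of $\{\beta_1,\dots,\beta_{j-1}\}$, the empty sum included.

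\begin{lemma}\label{sums}
Let $\sigma\in\Sigma_j$ and $\beta=\beta_j$.
\begin{enumerate}
\item We have $\pr{\sigma}{\beta}\ge-n$.
\item Let $G$ be finite dimensional. If $\beta$ is a short root of a component of type $B$, then $\pr{\sigma}{\beta}\le2j$. Otherwise $\pr{\sigma}{\beta}\le j+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Divide $R^+(y)$ into classes modulo $\mathbb Z\beta$. Suppose that the lowest member $\delta$ of a class has $\pr{\delta}{\beta}=-a<0$. Root strings are unbroken \cite[Proposition 5.1]{Kac}, so $\delta,\delta+\beta,\dots,\delta+a\beta$ are roots. They belong to $R^+(y)$, and in particular they are real. From $\pr{\beta}{\delta}\le-1$ we get $(\delta,\delta)\le a(\beta,\beta)$, whence $(\delta+2\beta,\delta+2\beta)\le(4-a)(\beta,\beta)$. This forces $a\le3$. So the negative values of $\pr{\,\cdot\,}{\beta}$ on the class add up to at least $-(a+1)$, while the class has at least $a+1$ members. Now sum over the classes.

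(2) The first bound holds because Cartan integers in type $B$ are at most $2$. For the second, consider the roots $\delta\ne\beta$ with $\pr{\delta}{\beta}>1$. They exist only when $\beta$ is short, and they come in pairs $\{\delta,-s_\beta(\delta)\}$. There is one pair in type $C$ and there are three in type $F_4$, all with $\pr{\delta}{\beta}=2$. In type $G_2$ there is one pair, with $\pr{\delta}{\beta}=3$. The sum of a pair is a positive multiple of $\beta$, so at most one of its members lies in $R^+(s_{j-1}\cdots s_1)=\{\beta_1,\dots,\beta_{j-1}\}$. Hence $\pr{\sigma}{\beta}\le(j-1)+3$.
\end{proof}

\section{Non-vanishing and surjectivity}

\begin{proposition}\label{top}
Let $w\in W$, let $\lambda$ be any weight, and put $\tau=\tau(w,\lambda+\rho)$.
\begin{enumerate}
\item Every weight of $H^*(w,\lambda)$ is $\le\tau\cdot\lambda$.
\item If $\lambda+\rho$ is regular, the subspace of weight $\tau\cdot\lambda$ in $H^*(w,\lambda)$ is a line. This line lies in degree $l(\tau)$, and its restriction to $X(\tau)$ is non-zero.
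\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $l(w)$, for all $\lambda$ at once. The case $w=1$ is clear. Let $w=us>u$, where $s$ is the reflection in $\alpha\in S$. If $\pr{\lambda}{\alpha}=-1$, then $H^*(w,\lambda)=0$ by \eqref{step} and $\lambda+\rho$ is not regular, so there is nothing to prove. Otherwise put
\[
(\lambda',\epsilon)=(\lambda,0)\quad\text{if }\pr{\lambda}{\alpha}\ge0,\qquad\quad
(\lambda',\epsilon)=(s\cdot\lambda,1)\quad\text{if }\pr{\lambda}{\alpha}\le-2,
\]
and let $\tau'=\tau(u,\lambda'+\rho)$. By Lemma \ref{greedy} we have $\tau=\tau's^\epsilon$, $l(\tau)=l(\tau')+\epsilon$ and $\tau\cdot\lambda=\tau'\cdot\lambda'$. Let $K$ be the kernel of the evaluation $V_{\lambda'}\to\bc_{\lambda'}$. By \eqref{step}, evaluation induces maps
\[
p:H^i(w,\lambda)\simeq H^{i-\epsilon}(u,V_{\lambda'})\lr H^{i-\epsilon}(u,\lambda').
\]

We claim that all weights of $H^*(u,K)$ are strictly below $\tau\cdot\lambda$. The module $K$ is filtered by the characters $\xi=\lambda'-k\alpha$ with $1\le k\le\pr{\lambda'}{\alpha}$. These are \emph{interior} points of the segment joining $\lambda$ and $s\cdot\lambda$. By induction, every weight of $H^*(u,\xi)$ is $\le v\cdot\xi$ for some $v\le u$. Now $v\cdot\xi$ is an interior point of the segment joining $v\cdot\lambda$ and $vs\cdot\lambda$. The end points are distinct, and both are $\le\tau\cdot\lambda$ by Lemma \ref{greedy}, because $v\le w$ and $vs\le w$. Hence $v\cdot\xi<\tau\cdot\lambda$, which proves the claim.

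By the long exact sequence, the kernel and the cokernel of $p$ have only weights strictly below $\tau\cdot\lambda$. So (1), and the dimension and degree asserted in (2), follow from the same statements for $(u,\lambda')$. It also follows that $p$, followed by restriction to $X(\tau')$, is non-zero on our line. But this composite factors through restriction to $X(\tau)$. Indeed, for $\epsilon=0$ it is that restriction. For $\epsilon=1$ it is that restriction followed by the map $p$ attached to $\tau=\tau's$.
\end{proof}

\begin{corollary}\label{onto}
If $\lambda+\rho$ is regular, the restriction $H^{l(\tau)}(w,\lambda)\to H^{l(\tau)}(\tau,\lambda)$ is surjective.
\end{corollary}

\begin{proof}
Let $E$ be the target. By Serre duality, $E^*$ is the space of sections of a $B$-linearized line bundle on $Z(\tau)$. A $U$-invariant section is determined by its value at one point of the dense orbit. So $E^*$ has at most one $B$-stable line, and $E$ has at most one $B$-stable hyperplane.

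We have $\tau(\tau,\lambda+\rho)=\tau$, and $U$ lowers weights. So by Proposition \ref{top} the weight spaces of $E$ below $\tau\cdot\lambda$ form a $B$-stable hyperplane $E'$. By the Lie-Kolchin theorem every proper submodule of $E$ lies in a $B$-stable hyperplane, hence in $E'$. The image of the restriction does not lie in $E'$, by Proposition \ref{top}(2).
\end{proof}

\section{The least and the topmost non-vanishing degrees}

Let $y=s_n\cdots s_1$, $\beta_j$ and $\Sigma_j$ be as in Section 3.

\begin{proposition}\label{van}
Let $w\in W$ and let $\lambda$ be a weight.
\begin{enumerate}
\item If $\pr{\lambda+\rho-\sigma}{\beta_j}\le0$ for all $j$ and all $\sigma\in\Sigma_j$, then $H^i(w,\lambda)=0$ for $i<l(w)-l^-(w,y)$.
\item If $\pr{\lambda+\rho-\sigma}{\beta_j}\ge0$ for all $j$ and all $\sigma\in\Sigma_j$, with strict inequality when $j<n$, then $H^i(w,\lambda)=0$ for $i>l^-(w,y)$.
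\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=l^-(w,y)$. We use induction on $n$, for all $w$ and $\lambda$. If $n=0$, then $k=l(w)$ and both assertions are trivial. Let $n>0$, $s=s_1$ and $\alpha=\alpha_1=\beta_1$. Since
\[
s\cdot\lambda+\rho=s(\lambda+\rho),\qquad s(\lambda)+\rho=s(\lambda+\rho-\beta_1),
\]
both weights $\lambda'\in\{s\cdot\lambda,\,s(\lambda)\}$ inherit the hypothesis for $ys=s_n\cdots s_2$. Let $v\in\{w,ws\}$. By induction and Corollary \ref{rel}(2), $H^q(v,\lambda')$ vanishes for $q<l(v)-k-1$ in case (1), and for $q>k+1$ in case (2).

(1) Let $i<l(w)-k$. We have $\pr{\lambda}{\alpha}\le-1$. If $ws<w$, then $H^i(w,\lambda)\simeq H^{i-1}(w,s\cdot\lambda)=0$ by \eqref{step}. Let $ws>w$. By \eqref{filt}, $\bc_\lambda$ is a submodule of $V_{s(\lambda)}$, and the quotient is filtered by $V_{s\cdot\lambda}$ and $\bc_{s(\lambda)}$. So $H^i(w,\lambda)$ vanishes because the following modules do:
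\[
H^i(w,V_{s(\lambda)})\simeq H^i(ws,s(\lambda)),\quad
H^{i-1}(w,V_{s\cdot\lambda})\simeq H^{i-1}(ws,s\cdot\lambda),\quad
H^{i-1}(w,s(\lambda)).
\]

(2) Let $i>k$. We have $\pr{\lambda}{\alpha}\ge-1$. If $ws<w$, then $H^i(w,\lambda)\simeq H^{i+1}(w,s\cdot\lambda)=0$. Let $ws>w$. If $n=1$, then $k=l(w)$ and we are done. If $n>1$, then $\pr{\lambda}{\alpha}\ge0$ and $\bc_\lambda$ is a quotient of $V_\lambda$. The kernel is zero or is filtered by $\bc_{s(\lambda)}$ and $V_{\lambda-\alpha}$. So $H^i(w,\lambda)$ vanishes because the following modules do:
\[
H^i(w,V_\lambda)\simeq H^{i+1}(ws,s\cdot\lambda),\quad
H^{i+1}(w,V_{\lambda-\alpha})\simeq H^{i+2}(ws,s(\lambda)),\quad
H^{i+1}(w,s(\lambda)).
\]
This completes the induction.
\end{proof}

We can now prove the Theorem.

\medskip\noindent\textbf{Proof of (1).}
The weight $\lambda+\rho$ is regular, and $\tau(w,\lambda+\rho)=\tau^+$ by Corollary \ref{rel}. Apply Proposition \ref{top} and Corollary \ref{onto}.

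\medskip\noindent\textbf{Proof of (4).}
The weight $-\lambda$ is regular, and $\tau(w,-\lambda)=\tau^-(w,\phi)$. So $H^{l^-}(w,-\lambda-\rho)\ne0$ by Proposition \ref{top}. Apply \eqref{serre}.

\medskip
For the other two parts, observe that $M\ge1$ unless $\phi=w_0$ and the simple roots are mutually orthogonal. Indeed, if some root in $\phi(S)$ is positive, it pairs positively with some simple root, since it does so with itself. Otherwise $W$ is finite, $\phi=w_0$ and $\phi(S)=-S$.

\medskip\noindent\textbf{Proof of (3).}
Take $y=\phi$ and $n=l(\phi)$. The hypothesis says that $\pr{\phi(\lambda+\rho)}{\gamma}\ge nM+2$ for all $\gamma\in S$. The roots $\phi(\beta_j)$ are negative. If $M\ge1$, we get $\pr{\lambda+\rho}{\beta_j}\le-n$, and Lemma \ref{sums}(1) shows that Proposition \ref{van}(1) applies. In the exceptional case $nM$ is $0$ or $-2$. Then $\pr{\lambda+\rho}{\beta_j}\le0$ and $\pr{\sigma}{\beta_j}=0$ for $\sigma\in\Sigma_j$, so it applies again.

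\medskip\noindent\textbf{Proof of (2).}
Take $y=w_0\phi$ and $n=l(y)$. Since $R^+(y)$ is the complement of $R^+(\phi)$ in the set of positive roots, $l^-(w,y)=l^+$. It remains to check the hypothesis of Proposition \ref{van}(2). We may assume that $n>0$, so that $M\ge1$. We have $\pr{\phi(\lambda+\rho)}{\gamma}\ge nM+2$ for all $\gamma\in S$, and the roots $\phi(\beta_j)$ are positive. Hence $\pr{\lambda+\rho}{\beta_j}\ge n+2$.

If $\beta_j$ is a short root of a component of type $B$, we even have $\pr{\lambda+\rho}{\beta_j}\ge2n$. This is clear if $\phi(\beta_j)$ is not simple, since its coroot is then a sum of at least two simple coroots. If $\phi(\beta_j)$ is simple, then $M\ge2$, because every positive short root $\beta$ in type $B$ has $\pr{\alpha}{\beta}=2$ for some $\alpha\in S$.

In all cases Lemma \ref{sums}(2) now gives $\pr{\lambda+\rho-\sigma}{\beta_j}\ge n-j$ for $\sigma\in\Sigma_j$, as required. \qed

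\begin{remark}
The proof shows that (3) holds as soon as $\pr{\phi\cdot\lambda}{\gamma}\ge l(\phi)-1$ for all $\gamma\in S$. This bound does not involve the Cartan matrix.
\end{remark}

\begin{remark}
Kannan expects the vanishing in (2) to hold for infinite dimensional $G$ as well. Our argument, like his, uses $w_0$ at this point and does not settle that question.
\end{remark}

\end{document}
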